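# A short proof of Dabrowski's theorem on free entropy for convex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dabrowski proved that the microstates and non-microstates free entropies agree for free Gibbs laws with a regular convex potential. He also computed the entropy of a semicircular perturbation in the presence of the perturbing variables, and the derivative of the free Fisher information along the perturbation. We give a short proof of the whole theorem, under weaker hypotheses. It uses no stochastic calculus, large deviations, ultraproducts or approximation of diffusion semigroups. The main step is a coupling proof that the Schwinger–Dyson equation has at most one solution over any coefficient algebra. The derivative formula comes from projecting onto polynomials of bounded degree and from a rotation.

## 1. Introduction

### 1.1 Definitions

A *tracial algebra* is a von Neumann algebra with a faithful normal tracial state $\tau$. Embeddings are unital and preserve the trace. We write $E_B$ for the orthogonal projection onto $L^2(B)$. Tuples are self-adjoint, and are bounded unless they are said to lie in $L^2$. We put
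$$\langle a,b\rangle=\sum_i\tau(a_i^*b_i),\qquad \|a\|^2=\langle a,a\rangle,$$
and write $\|a\|_\infty$ for the largest operator norm of an entry.

Let $B\langle x\rangle$ be the algebra of noncommutative polynomials in $x_1,\dots,x_m$ with coefficients in $B$. The free difference quotient $\partial_i:B\langle x\rangle\to B\langle x\rangle^{\otimes2}$ is the derivation that vanishes on $B$ and satisfies $\partial_ix_j=\delta_{ij}\,1\otimes1$. Following [V4], $\xi\in L^2(W^*(B,X))^m$ is the *conjugate of $X$ over $B$* if
$$\tau(\xi_i\,p(X))=(\tau\otimes\tau)(\partial_ip(X))\qquad(p\in B\langle x\rangle,\ 1\le i\le m).\tag{1}$$
It is unique and self-adjoint if it exists. For $B=\mathbb C$, the free Fisher information is $\Phi^*(X)=\|\xi\|^2$. A standard semicircular tuple $S$ is its own conjugate over $\mathbb C$. With $S$ free from $X$,
$$\chi^*(X)=\frac m2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac m{1+u}-\Phi^*(X+\sqrt uS)\Big)du.\tag{2}$$

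If $X$ has a conjugate over $\mathbb C$, then $p\mapsto p(X)$ is injective on $\mathbb C\langle x\rangle$ [MSW]. Moreover $\partial=(\partial_1,\dots,\partial_m)$ is then a closable operator from $L^2(W^*(X))$ to $(L^2(W^*(X))^{\otimes2})^m$ [V4, §4].

Let $\mathbb H_N$ be the space of $m$-tuples of Hermitian $N\times N$ matrices. Its inner product, gradient and Lebesgue measure are those given by the normalized trace $\operatorname{tr}$. For an $m$-tuple $X$ and a further tuple $X'$, let $\Gamma_R(X,X';N,k,\varepsilon)$ be the set of Hermitian matrix tuples of operator norm at most $R$ whose moments of degree at most $k$ are within $\varepsilon$ of those of $(X,X')$. Let $\pi$ be the projection onto the first $m$ matrices. In this normalization, the microstates entropy of $X$ in the presence of $X'$ [V2, V3] is
$$\chi(X:X')=\sup_R\inf_{k,\varepsilon}\limsup_{N\to\infty}\Big(N^{-2}\log\operatorname{vol}\pi\Gamma_R(X,X';N,k,\varepsilon)+m\log N\Big).$$
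Omitting $X'$ gives $\chi(X)$. Using $\liminf$ gives $\underline\chi$.

### 1.2 The theorem

A *convex potential* $V$ is a family of functions $V:L^2(M)^m_{sa}\to\mathbb R$, one for each tracial algebra $M$, which is compatible with embeddings and satisfies the following conditions.

* **(V1)** $V$ is convex and differentiable, and $\nabla V$ is $C$-Lipschitz, with $C$ independent of $M$.
* **(V2)** If $\sup_n\|x^{(n)}\|_\infty<\infty$ and the moments of $x^{(n)}$ converge to those of $x$, then $V(x^{(n)})\to V(x)$.

Put $U(x)=\frac12\|x\|^2+V(x)$ and $L=C+1$.

**Theorem.** *Let $m\ge1$ and let $V$ be a convex potential.*

**(a)** *There is exactly one law $\tau_V$ of a bounded $m$-tuple $X$ satisfying the Schwinger–Dyson equation*
$$\tau(\nabla_iU(X)\,p(X))=(\tau\otimes\tau)(\partial_ip(X))\qquad(p\in\mathbb C\langle x\rangle,\ 1\le i\le m).$$
*It is the limit law of the random matrices with density proportional to $e^{-N^2U}$.*

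*Let $X$ have this law and let $S$ be a standard semicircular tuple free from $X$. Put $X_t=X+\sqrt tS$ and $\Phi(t)=\Phi^*(X_t)$. Let $\xi_t=(\xi_{1,t},\dots,\xi_{m,t})$ be the conjugate of $X_t$ over $\mathbb C$, and let $\delta_t$ be the closure of $\partial$ on $L^2(W^*(X_t))$.*

**(b)** *For every $t\ge0$,*
$$\chi(X_t)=\underline\chi(X_t)=\chi(X_t:\sqrt tS)=\underline\chi(X_t:\sqrt tS)=\chi^*(X_t).$$

**(c)** *For $0\le s<t$ we have $0\le\Phi(s)-\Phi(t)\le mL^2(t-s)$. Being bounded and Lipschitz, $\Phi$ is Hölder continuous of exponent $1/2$ on $[0,\infty)$.*

**(d)** *For almost every $u$, each $\xi_{i,u}$ lies in the domain of $\delta_u$. For $0\le s<t$,*
$$\Phi(t)=\Phi(s)-\int_s^t\sum_{i=1}^m\|\delta_u\xi_{i,u}\|^2\,du.$$

This contains [D2, Theorem A], which assumes $m\ge2$ and $V\in\mathcal E^{1,1}_{app}(\mathcal T_2(\mathcal F^m_1),d_2)$. Let us check the inclusion. By definition, such a $V$ is a function of the joint law of the Cayley transforms $(x_j+4i)(x_j-4i)^{-1}$, so it is compatible with embeddings. It is convex on every $L^2(M)^m_{sa}$, it satisfies
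$$V(x+z)+V(x-z)-2V(x)\le C\|z\|^2,$$
and it is continuous for the metric $d_2$. This metric compares, with summable weights, the traces of words in the Cayley transforms, of such words multiplied by one $x_j$, and of the products $x_jx_k$.

Norm-bounded convergence in moments implies $d_2$-convergence, by uniform polynomial approximation of the Cayley transform on an interval. This gives (V2). Convergence in $L^2$ also implies $d_2$-convergence, by the resolvent identity. Hence $V$ and $\frac C2\|\cdot\|^2-V$ are continuous and convex, and (V1) follows from fact (F2) below. The other conditions defining Dabrowski's class are not needed. These include convexity as a function of the law and polynomial approximability of $\nabla V$.

### 1.3 Previous results

Biane, Capitaine and Guionnet proved that $\chi\le\chi^*$ always holds [BCG]. Jekel and Pi gave an elementary proof, following a sketch of Shlyakhtenko [JP]. The inequality can be strict even when $\chi>-\infty$: see [J3], which presents a variant of an example due to OpenAI.

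Dabrowski's proof of the theorem [D2] uses stochastic control, free forward–backward stochastic differential equations, ultraproducts and a Laplace principle. For (d) it also uses his theory of time reversal of free diffusions [D1], which gives the domain statement and one inequality.

The simplest approach known to me is Jekel's [J1]. He proves $\chi=\underline\chi=\chi^*$ for $X_t$, and the Lipschitz continuity of $\Phi$, by showing that the Fisher information of the matrix models converges to the free Fisher information. To do this he constructs the solutions of two evolution equations by iteration schemes with dimension-free error bounds, and shows that each step preserves asymptotic approximability by trace polynomials. In [J2] he treats conditional expectations and conditional entropy by related semigroup methods; see also [JLS].

As [J1] points out, it does not give formula (d). I know of no proof of (d) other than Dabrowski's. Jekel's hypotheses differ from Dabrowski's and ours: he allows potentials that depend on $N$ and requires convexity only on matrices. We do not claim that variant.

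### 1.4 What is new

We keep Jekel's strategy of passing to the limit in de Bruijn's formula. Its hard step is to show that the score of the matrix model of $X_t$ becomes, in the limit, an element of $W^*(X_t)$. Earlier proofs obtain this by constructing the score dynamically. We take an arbitrary subsequential limit and identify it by a uniqueness statement. The new arguments are these.

1. **A direct proof of uniqueness for the Schwinger–Dyson equation over any algebra $B$** (Section 4). It uses only amalgamated free products and the monotonicity of $\nabla U$. The case $B=\mathbb C$ gives uniqueness in (a). The case where $B$ is generated by $X_t$ and the limiting score gives the hard step.
2. **A proof of (d) without time reversal** (Section 7). One inequality comes from differentiating a finite-dimensional least-squares problem. The other comes from rotating two Gaussian tuples.

No result of [D1, D2, J1, J2, JLS] is used, and we reprove the case of $\chi\le\chi^*$ that we need. Apart from the basic properties recalled in §1.1, the outside inputs are the standard facts in the next section.

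## 2. Standard tools

**(F1) Amalgamated free products** [VDN]. Tracial algebras $M_1,M_2$ with a common subalgebra $D$ embed in a tracial algebra $M_1*_DM_2$ in which they are free over $D$. This means that $E_D$ vanishes on *reduced words*, that is, on alternating products of elements of $M_1\cap\ker E_D$ and $M_2\cap\ker E_D$. It follows that:

* a reduced word containing a letter from $M_2$ is orthogonal to $L^2(M_1)$;
* $E_{M_2}=E_D$ on $L^2(M_1)$.

The construction also works for countably many factors. If $M_0$ is free from $M_1\supset D$ over $\mathbb C$, then $W^*(M_0,D)$ is free from $M_1$ over $D$.

**(F2) Convexity.** A continuous convex function $f$ on a real Hilbert space has an $L$-Lipschitz gradient if and only if $\frac L2\|\cdot\|^2-f$ is convex [BC, Theorem 18.15]. A convolution of log-concave densities is log-concave [Pr].

**(F3) Concentration** ([BL]; [AGZ, §4.4]). Consider a probability density proportional to $e^{-N^2Q}$ on a Euclidean space, where $Q-\frac12\|\cdot\|^2$ is convex. For locally Lipschitz $f$ we have the Poincaré inequality $\operatorname{Var}f\le N^{-2}\,\mathbb E\|\nabla f\|^2$. For real $K$-Lipschitz $f$,
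$$\mathbb P(|f-\mathbb Ef|>s)\le2e^{-N^2s^2/(2K^2)}.$$

For random tuples $A^N$ of Hermitian $N\times N$ matrices, with $N$ possibly restricted to a subsequence, we write $A^N\Rightarrow A$ if:

* $\sup_N\mathbb E\|A^N\|_\infty^k<\infty$ for all $k$, and $\mathbb P(\|A^N\|_\infty>R)\to0$ for some $R$;
* $\operatorname{tr}p(A^N)\to\tau(p(A))$ in probability for every polynomial $p$.

Expectations of products of such traces then converge too, by uniform integrability. A *GUE tuple* is a random element of $\mathbb H_N$ with density proportional to $e^{-N^2\|x\|^2/2}$.

**(F4) Asymptotic freeness** ([V1]; [AGZ, Theorem 5.4.5], applied conditionally on $A^N$). If $A^N\Rightarrow A$ and $G^N$ is an independent GUE tuple, then $(A^N,G^N)\Rightarrow(A,S)$, where $S$ is standard semicircular and free from $A$.

If a random $A\in\mathbb H_N$ has density $\varrho$, put
$$h(A)=-N^{-2}\int\varrho\log\varrho+m\log N.$$
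If $\varrho=e^{-N^2\phi}$ with $\phi$ of class $C^1$, the *score* of $A$ is $\nabla\phi(A)$, and we put $I(A)=\mathbb E\|\nabla\phi(A)\|^2$.

**(F5) De Bruijn's formula** ([Ba]; for this form see [JP, §3]). If $A$ has bounded density and finite second moment, and $G$ is an independent GUE tuple, then
$$h(A)=\frac m2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac m{1+u}-I(A+\sqrt uG)\Big)du.\tag{3}$$
This is the usual formula for the vector $NA$ in dimension $mN^2$, divided by $N^2$.

We also record three elementary computations. First, differentiating a convolution on either factor gives
$$\text{score of }A+\sqrt uG\;=\;u^{-1/2}\,\mathbb E[G\mid A+\sqrt uG]\;=\;\mathbb E[\nabla\phi(A)\mid A+\sqrt uG].\tag{4}$$
The first equality holds for every $A$. We use the second only when $\phi$ is convex with Lipschitz gradient.

Second, by (4), the expected inner product of this score with $A+\sqrt uG$ is $m$. The Cauchy–Schwarz and Jensen inequalities therefore give
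$$\frac{m^2}{\mathbb E\|A\|^2+mu}\le I(A+\sqrt uG)\le\frac mu.\tag{5}$$

Third, let $A$ have density proportional to $e^{-N^2Q}$, with $Q$ strongly convex and $\nabla Q$ Lipschitz. For a polynomial $p$ with constant matrix coefficients, integration by parts gives
$$\mathbb E\operatorname{tr}(\nabla_iQ(A)\,p(A))=\mathbb E(\operatorname{tr}\otimes\operatorname{tr})(\partial_ip(A)).\tag{6}$$
Here one uses $\sum_e\operatorname{tr}(eaeb)=N^2\operatorname{tr}(a)\operatorname{tr}(b)$, where $e$ runs over an orthonormal basis of the Hermitian matrices.

## 3. Two lemmas on free products

Both lemmas are of a known type. For the first compare [GJNS], and for the second see [V4, §3] and [Sh].

**Lemma 1.** *For a tuple $x$ in $M$, the gradient $\nabla U(x)$ lies in $L^2(W^*(x))^m$. In particular, it does not depend on the ambient algebra $M$.*

*Proof.* Let $D=W^*(x)$, let $g$ be the gradient computed in $M$, and put $z=g-E_Dg$. In the free product over $D$ of countably many copies of $M$, the copies $z^{(k)}$ of $z$ are pairwise orthogonal. Let $\tilde g$ be the gradient at $x$ computed in this free product. By compatibility with embeddings,
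$$\langle\tilde g,z^{(k)}\rangle=\frac d{d\varepsilon}\Big|_{\varepsilon=0}U(x+\varepsilon z)=\langle g,z\rangle=\|z\|^2$$
for all $k$. Bessel's inequality forces $z=0$. Thus $g$ is also the gradient computed in $D$. ∎

**Lemma 2.** *Let $D\subset B$. Suppose that $X$ has conjugate $\xi$ over $D$, and that $M=W^*(D,X)$ is free from $B$ over $D$. Then $\xi$ is the conjugate of $X$ over $B$.*

*Proof.* By a *letter* we mean either an element $b\in B$ with $E_Db=0$, or a polynomial $q\in D\langle x\rangle$ with $E_Dq(X)=0$. The space $B\langle x\rangle$ is spanned by $D\langle x\rangle$, on which (1) holds, and by the alternating products $p=c_1\cdots c_n$ of letters that contain at least one letter from $B$.

For such a $p$, the left side of (1) vanishes by (F1). By the Leibniz rule, the right side is a sum of terms
$$\tau(c_1\cdots c_{k-1}\,a)\;\tau(a'\,c_{k+1}\cdots c_n),$$
where $c_k$ is a letter from $D\langle x\rangle$, the elements $a,a'$ lie in $M$, and all letters are evaluated at $X$. One of the two factors contains a letter from $B$, so it vanishes by (F1). ∎

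We will use the following consequence, due to Voiculescu [V4]. Let $X$ have conjugate $\xi$ over $B$, and let $S$ be standard semicircular and free from $W^*(B,X)$. By Lemma 2, $S$ is its own conjugate over $W^*(B,X)$, and $\xi$ is the conjugate of $X$ over $W^*(B,S)$. So for $r>0$ and $p\in B\langle x\rangle$,
$$r^{-1}\tau(S_i\,p(X+rS))=(\tau\otimes\tau)(\partial_ip(X+rS))=\tau(\xi_i\,p(X+rS)).$$
In other words, with $P=W^*(B,X+rS)$,
$$\text{the conjugate of }X+rS\text{ over }B\text{ is }\ r^{-1}E_PS=E_P\xi.\tag{7}$$

## 4. Uniqueness for the Schwinger–Dyson equation

Fix a tracial algebra $B$, an $m$-tuple $y$ in $B$, and $\lambda\ge0$. Put
$$F(x)=\nabla U(x)+\lambda(x-y).$$
By Lemma 1, $F$ commutes with embeddings that fix $B$. By convexity of $V$, in every tracial algebra containing $B$ we have
$$\langle F(x)-F(x'),\,x-x'\rangle\ge\|x-x'\|^2.\tag{8}$$

**Proposition 3.** *Let $X$ and $X'$ be tuples in two tracial algebras containing $B$. Suppose that their conjugates over $B$ are $\xi=F(X)$ and $\xi'=F(X')$. Then $\tau(p(X))=\tau(p(X'))$ for all $p\in B\langle x\rangle$.*

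The idea is that adding semicircular noise cannot increase the Wasserstein distance between the two laws. But the noise moves each law in the direction of its conjugate, and by (8) this pushes distinct laws apart. The distance and the gluing of couplings come from Biane and Voiculescu [BV]. The view of heat flow as transport along the score is classical [JKO].

*Proof.* Let $M=W^*(B,X)*W^*(S)$ and $M'=W^*(B,X')*W^*(S')$, where $S$ and $S'$ are standard semicircular tuples. A *coupling* is a tracial algebra together with embeddings of $M$ and $M'$ that agree on $B$. One example is $M*_BM'$. For $r\ge0$ put
$$w(r)=\inf_{\text{couplings}}\|(X+rS)-(X'+rS')\|^2 .$$

*Step 1: $w(r)\le w(0)$.* Given a coupling, freely adjoin to it a new semicircular tuple $S''$. Keep the images of $B$, $X$ and $X'$, and send both $S$ and $S'$ to $S''$. In this new coupling, $(X+rS)-(X'+rS')$ equals the original $X-X'$.

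*Step 2: a differential inequality.* Put $K=2\sqrt m\,(\|\xi\|+\|\xi'\|)$. We claim that for $0<\varepsilon\le r$,
$$w(r-\varepsilon)\le w(r)-2\varepsilon\big(r\,w(0)-Kr^2\big)+4m\varepsilon^2.\tag{9}$$

Let $\mathcal C$ be a coupling, and let $T=(X+rS)-(X'+rS')$, computed in $\mathcal C$. Put $P=W^*(B,X+rS)\subset M$ and $P'=W^*(B,X'+rS')\subset M'$. Attach fresh copies of $M$ and $M'$ to $\mathcal C$ along $P$ and $P'$:
$$\widetilde{\mathcal C}=(\mathcal C*_PM)*_{P'}M'.$$
The fresh copies make $\widetilde{\mathcal C}$ a coupling. For the rest of this step, $X,S,\xi$ and $X',S',\xi'$ denote the elements of the fresh copies. Since we amalgamated over $P$ and $P'$, the difference $(X+rS)-(X'+rS')$ is still the element $T$ of $\mathcal C^m$.

By (7), $E_P(S-r\xi)=0$ and $E_{P'}(S'-r\xi')=0$. By (F1), both $S-r\xi$ and $S'-r\xi'$ are then orthogonal to $\mathcal C^m$, and in particular to $T$. Using (8) and $\|S-S'\|\le2\sqrt m$, we obtain
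$$\begin{aligned}
\langle T,S-S'\rangle&=r\langle T,\xi-\xi'\rangle\\
&=r\langle X-X',\xi-\xi'\rangle+r^2\langle S-S',\xi-\xi'\rangle\ \ge\ r\,w(0)-Kr^2.
\end{aligned}$$
Therefore
$$w(r-\varepsilon)\le\|T-\varepsilon(S-S')\|^2\le\|T\|^2-2\varepsilon\big(r\,w(0)-Kr^2\big)+4m\varepsilon^2.$$
Taking the infimum over $\mathcal C$ proves (9).

*Step 3: conclusion.* Fix $\rho>0$. Sum (9) over $r=\varepsilon,2\varepsilon,\dots,n\varepsilon$ with $\varepsilon=\rho/n$, and let $n\to\infty$. This gives
$$w(0)\le w(\rho)-\rho^2w(0)+\tfrac23K\rho^3.$$
By Step 1, it follows that $w(0)\le\frac23K\rho$. As $\rho$ is arbitrary, $w(0)=0$.

The operator norms of $X$ and $X'$ are the same in every coupling. Hence $|\tau(p(X))-\tau(p(X'))|\le c_p\|X-X'\|$, with $c_p$ independent of the coupling. Taking the infimum finishes the proof. ∎

**Corollary 4.** *If $X$ has conjugate $F(X)$ over $B$, then $E_BX=E_{W^*(y)}X$.*

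*Proof.* Put $D=W^*(y)$. By Lemma 1, $F(X)$ lies in $L^2(W^*(D,X))^m$, so it is also the conjugate of $X$ over $D$. Let $X'$ be the copy of $X$ in $W^*(D,X)*_DB$. By Lemma 2, $X'$ has conjugate $F(X')$ over $B$. Proposition 3, applied to the polynomials $bx_i$ with $b\in B$, gives $E_BX=E_BX'$. Finally $E_BX'=E_DX$ by (F1). ∎

## 5. Convergence of the matrix scores

Let $X^N\in\mathbb H_N$ have density proportional to $e^{-N^2U}$, and let $G^N$ be an independent GUE tuple. The law of $(X^N,G^N)$ satisfies the hypothesis of (F3) and is invariant under unitary conjugation. For $t\ge0$, let $e^{-N^2\phi^N_t}$ be the density of $X^N+\sqrt tG^N$, and put
$$Y^N_t=X^N+\sqrt tG^N,\qquad Z^N_t=\nabla\phi^N_t(Y^N_t),\qquad I_N(t)=\mathbb E\|Z^N_t\|^2.$$
In particular $Z_0^N=\nabla U(X^N)$. The next two lemmas are routine estimates.

**Lemma 5.** *The map $\nabla\phi^N_t$ is $L$-Lipschitz and commutes with unitary conjugation. The quantities $\mathbb E\|X^N\|^2$ and $I_N(t)$ are bounded uniformly in $N$ and $t$.*

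*Proof.* The function $\phi^N_t$ is invariant under conjugation, and it is convex by (F2). Up to a constant factor,
$$\exp\Big(N^2\big[\tfrac L2\|y\|^2-\phi^N_t(y)\big]\Big)=\mathbb E\exp\Big(N^2\big[\tfrac L2\|y\|^2-U(y-\sqrt tG^N)\big]\Big).$$
The exponent on the right is convex in $y$, so the expectation is log-convex by Hölder's inequality. Thus $\frac L2\|\cdot\|^2-\phi^N_t$ is convex, and (F2) gives the Lipschitz bound.

By (6) and convexity of $V$,
$$m=\mathbb E\langle\nabla U(X^N),X^N\rangle\ge\mathbb E\|X^N\|^2-\|\nabla U(0)\|\;\mathbb E\|X^N\|.$$
By Lemma 1, $\nabla U(0)\in\mathbb R^m$ does not depend on $N$. So $\mathbb E\|X^N\|^2$ is bounded. Since $\nabla U$ is Lipschitz, $I_N(0)$ is bounded too. Finally $I_N(t)\le I_N(0)$ by (4). ∎

**Lemma 6.** *Let $A^N=f_N(X^N,G^N)$ be a tuple of Hermitian matrices of fixed length. Suppose that each $f_N$ is $K$-Lipschitz and commutes with unitary conjugation, and that $\sup_N\mathbb E\|A^N\|^2<\infty$. Then every subsequence has a further subsequence along which $A^N\Rightarrow A$ for some bounded tuple $A$.*

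*Proof.* By invariance, $\mathbb EA^N_j$ is a scalar matrix, and it is bounded in $N$. For a unit vector $v\in\mathbb C^N$, the number $v^*A^N_jv$ is a $K\sqrt N$-Lipschitz function of $(X^N,G^N)$.

The unit sphere of $\mathbb C^N$ has a $\frac14$-net with at most $9^{2N}$ points. The operator norm of a Hermitian matrix $a$ is at most twice the maximum of $|v^*av|$ on this net. So (F3) gives
$$\mathbb P\big(\|A^N_j-\mathbb EA^N_j\|_\infty>2s\big)\le2\cdot81^N e^{-Ns^2/(2K^2)}.$$
This proves the norm conditions in the definition of $\Rightarrow$, for some $R$.

The gradient of $a\mapsto\operatorname{tr}p(a)$ has norm at most $c_p(1+\|a\|_\infty)^{\deg p}$. By the Poincaré inequality, $\operatorname{tr}p(A^N)$ therefore has variance $O(N^{-2})$. Choose a subsequence along which $\mathbb E\operatorname{tr}p(A^N)$ converges for every $p$. The limit is a unital positive tracial functional, bounded by $R^k$ on monomials of degree $k$. The GNS construction gives $A$. ∎

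**Proposition 7.** *Part (a) of the theorem holds. For each $t\ge0$ the conjugate $\xi_t$ is bounded, and*
$$(X^N,G^N,Z^N_t)\Rightarrow(X,S,\xi_t).$$
*In particular $I_N(t)\to\Phi(t)$.*

*Proof.* Fix $t>0$. By Lemmas 5 and 6, every subsequence has a further subsequence along which
$$(X^N,G^N,Z^N_0,Z^N_t)\Rightarrow(X,S,\eta,Z)$$
for some bounded tuples $X,S,\eta,Z$. By (F4), $S$ is standard semicircular and free from $X$. We identify the other three tuples.

*Identification of $\eta$ and $X$.* Let $q$ be an $m$-tuple of self-adjoint polynomials in $2m$ variables. By convexity,
$$U\big(X^N+q(X^N,Z^N_0)\big)\ge U(X^N)+\langle Z^N_0,q(X^N,Z^N_0)\rangle.$$
By (V2), each term converges in probability, and so
$$U(X+q(X,\eta))\ge U(X)+\langle\eta,q(X,\eta)\rangle.$$
The tuples $q(X,\eta)$ are dense in $L^2(W^*(X,\eta))^m_{sa}$. Thus $\eta$ is a subgradient of $U$ at $X$, which means that $\eta=\nabla U(X)$.

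Passing to the limit in (6), with $Q=U$, shows that $X$ solves the Schwinger–Dyson equation. By Lemma 1, that equation says exactly that $\nabla U(X)$ is the conjugate of $X$ over $\mathbb C$. Hence $\eta=\xi_0$. By Proposition 3 with $B=\mathbb C$ and $\lambda=0$, the equation determines the law of $X$. This proves (a).

*Identification of $Z$.* Put $Y=X+\sqrt tS$ and $B=W^*(Y,Z)$. Condition on $Y^N_t=y$. Then $Z^N_t$ is constant, and $X^N$ has density proportional to
$$\exp\Big(-N^2\big[U(x)+\tfrac1{2t}\|x-y\|^2\big]\Big).$$
Apply (6) to this conditional law, average over $y$, and let $N\to\infty$. For every polynomial $p$ in $3m$ variables we get
$$\tau\Big(\big[\nabla_iU(X)+t^{-1}(X_i-Y_i)\big]\,p(X,Y,Z)\Big)=(\tau\otimes\tau)(\partial_{x_i}p(X,Y,Z)).$$

This is (1) for polynomials with coefficients in the algebra generated by $Y$ and $Z$. On a monomial, both sides of (1) are $L^2$-continuous in each coefficient separately, so the identity extends to coefficients in $B$. Thus $X$ has conjugate $\nabla U(X)+t^{-1}(X-Y)$ over $B$. Corollary 4 gives
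$$E_BX=E_{W^*(Y)}X.$$

On the other hand, (4) says that $Z^N_t=t^{-1}\mathbb E[Y^N_t-X^N\mid Y^N_t]$. Testing against polynomials in $(Y^N_t,Z^N_t)$ and passing to the limit gives $Z=t^{-1}E_B(Y-X)$. Therefore, by (7),
$$Z=t^{-1}E_{W^*(Y)}(Y-X)=t^{-1/2}E_{W^*(Y)}S=\xi_t.$$

Every subsequential limit thus has the law of $(X,S,\xi_0,\xi_t)$, so the whole sequence converges. This also proves the statement at time $0$. ∎

## 6. Entropy: proof of (b)

Fix $t\ge0$. By the definitions, all four microstates entropies in (b) lie between $\underline\chi(X_t:\sqrt tS)$ and $\chi(X_t)$. So it suffices to prove
$$\underline\chi(X_t:\sqrt tS)\ge\chi^*(X_t)\ge\chi(X_t).$$
Note that the Fisher information appearing in formula (2) for $\chi^*(X_t)$ is $\Phi(t+u)$.

**Lower bound.** Apply (3) to $A=Y^N_t$. By Lemma 5 and (5), the integrand $\frac m{1+u}-I_N(t+u)$ is bounded in absolute value by $c\,(1+u)^{-2}$, uniformly in $N$. Proposition 7 and dominated convergence give
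$$\mathbb E\,\phi^N_t(Y^N_t)+m\log N=h(Y^N_t)\longrightarrow\chi^*(X_t).\tag{10}$$

The Poincaré inequality for $(X^N,G^N)$ gives
$$\operatorname{Var}\phi^N_t(Y^N_t)\le(1+t)N^{-2}I_N(t)\longrightarrow0.$$
Fix $R$ large and $k,\varepsilon$ arbitrary, and let $\Omega_N=\pi\Gamma_R(X_t,\sqrt tS;N,k,\varepsilon)$. Since $(Y^N_t,\sqrt tG^N)\Rightarrow(X_t,\sqrt tS)$, we have $\mathbb P(Y^N_t\in\Omega_N)\to1$. Hence for any $\gamma>0$ and all large $N$,
$$\tfrac12\le\mathbb P\Big(Y^N_t\in\Omega_N,\ \ \phi^N_t(Y^N_t)\ge\mathbb E\phi^N_t(Y^N_t)-\gamma\Big)\le\operatorname{vol}(\Omega_N)\,e^{-N^2(\mathbb E\phi^N_t(Y^N_t)-\gamma)}.$$
Taking logarithms and using (10), we get $\underline\chi(X_t:\sqrt tS)\ge\chi^*(X_t)-\gamma$. Now let $\gamma\to0$.

**Upper bound.** This is the inequality of [BCG]. We include the argument of [JP].

Let $\alpha<\chi(X_t)$ be real. There are $R$ and sizes $N_k\uparrow\infty$ such that a uniformly distributed point $A^k$ of $\Gamma_R(X_t;N_k,k,1/k)$ has $h(A^k)\ge\alpha$. Let $G^k$ be an independent GUE tuple of size $N_k$. By (F4), $(A^k,G^k)\Rightarrow(X_t,S')$, with $S'$ semicircular and free from $X_t$.

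For $u>0$ and any $m$-tuple $p$ of self-adjoint polynomials, (4) gives
$$I(A^k+\sqrt uG^k)\ge2u^{-1/2}\,\mathbb E\langle G^k,p(A^k+\sqrt uG^k)\rangle-\mathbb E\|p(A^k+\sqrt uG^k)\|^2.$$
Let $k\to\infty$, and then take the supremum over $p$. By (7),
$$\liminf_kI(A^k+\sqrt uG^k)\ge u^{-1}\|E_{W^*(X_t+\sqrt uS')}S'\|^2=\Phi(t+u).$$
By (5), the integrand in (3) for $A^k$ is at most the integrable function $\frac m{1+u}-\frac m{R^2+u}$. Fatou's lemma gives $\alpha\le\limsup_kh(A^k)\le\chi^*(X_t)$. This proves (b). ∎

## 7. Fisher information: proofs of (c) and (d)

For a random matrix tuple $A$, write $\|A\|_{\mathbb P}=(\mathbb E\|A\|^2)^{1/2}$. We abbreviate $\sum_i\|\delta_t\xi_{i,t}\|^2$ to $\|\delta_t\xi_t\|^2$.

### 7.1 Proof of (c)

Fix $t\ge0$ and $\varepsilon>0$. Let $G'^N$ be a further independent GUE tuple, and put
$$f=\nabla\phi^N_t,\qquad Y=Y^N_t,\qquad Y^+=Y+\sqrt\varepsilon\,G'^N.$$
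Then $Y^+$ has the law of $Y^N_{t+\varepsilon}$. By (4), its score is the orthogonal projection of $f(Y)$ onto the functions of $Y^+$. Hence
$$I_N(t)-I_N(t+\varepsilon)=\big\|f(Y)-\mathbb E[f(Y)\mid Y^+]\big\|_{\mathbb P}^2\le\|f(Y)-f(Y^+)\|_{\mathbb P}^2.\tag{11}$$
By Lemma 5, the right side is at most $mL^2\varepsilon$. Letting $N\to\infty$ proves (c). ∎

Since $\Phi$ is Lipschitz on $[0,\infty)$, it is the integral of its derivative. Part (d) therefore follows from the next two lemmas.

### 7.2 Projection onto polynomials

The first lemma is the inequality that [D1] obtains by time reversal.

**Lemma 8.** *For almost every $t>0$, each $\xi_{i,t}$ lies in the domain of $\delta_t$, and $\|\delta_t\xi_t\|^2\le-\Phi'(t)$.*

*Proof.* Define a linear map $\Delta_t$ on $\mathbb C\langle x\rangle$ by setting, for a monomial $p$,
$$\Delta_tp=\sum_j\ \sum_{p=w_1x_jw_2x_jw_3}\tau(w_2(X_t))\,w_1w_3.$$
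This map lowers degrees and commutes with the adjoint.

Let $a\in W^*(X)$ and $t>0$. Since $S$ is its own conjugate over $W^*(X)$, for a monomial $p$ we have
$$\frac d{dt}\tau(a\,p(X_t))=\frac1{2\sqrt t}\sum_j\sum_{p=vx_jw}\tau\big(S_j\,w(X_t)\,a\,v(X_t)\big)=\tau\big(a\,(\Delta_tp)(X_t)\big).$$
In the last step, (1) contributes a factor $\sqrt t$, and each pair of occurrences of $x_j$ in $p$ is counted twice. By linearity, the two outer terms are equal for every polynomial $p$.

Apply this also with $a=1$ to the polynomial $p^*p$. The pairs with both occurrences in the same factor contribute $2\operatorname{Re}\langle p(X_t),(\Delta_tp)(X_t)\rangle$. The pairs with one occurrence in each factor contribute $\|\partial p(X_t)\|^2$. Combining the two formulas, we get
$$\frac d{dt}\|a-p(X_t)\|^2=\|\partial p(X_t)\|^2-2\operatorname{Re}\big\langle a-p(X_t),\,(\Delta_tp)(X_t)\big\rangle.\tag{12}$$

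Now take $a=\xi_{i,0}$. Let $p^d_{i,t}$ be the polynomial of degree at most $d$ that minimizes $\|a-p(X_t)\|$. The monomials in $X_t$ are linearly independent (§1.1), so their Gram matrix is invertible. Hence $p^d_{i,t}$ is unique, and its coefficients are smooth in $t>0$.

The residual $a-p^d_{i,t}(X_t)$ is orthogonal to every polynomial in $X_t$ of degree at most $d$. This removes the last term of (12). It also removes the term that arises from differentiating the coefficients of $p^d_{i,t}$. Thus
$$\frac d{dt}\|\xi_{i,0}-p^d_{i,t}(X_t)\|^2=\|\partial p^d_{i,t}(X_t)\|^2.$$

As $d\to\infty$, (7) gives $p^d_{i,t}(X_t)\to E_{W^*(X_t)}\xi_{i,0}=\xi_{i,t}$. So the squared norm of the residual tends to $\|\xi_{i,0}\|^2-\|\xi_{i,t}\|^2$. Put $g_d(u)=\sum_i\|\partial p^d_{i,u}(X_u)\|^2$. Integrating and summing over $i$, we obtain
$$\Phi(s)-\Phi(t)=\lim_{d\to\infty}\int_s^tg_d(u)\,du\qquad(0<s<t).$$

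By Fatou's lemma and Lebesgue's differentiation theorem, $\liminf_dg_d(t)\le-\Phi'(t)<\infty$ for almost every $t$. For such a $t$, choose a subsequence of $d$ that realizes the $\liminf$ and along which each $\partial p^d_{i,t}(X_t)$ converges weakly. The graph of $\delta_t$ is a closed linear subspace, so it is weakly closed. Hence $\xi_{i,t}$ lies in the domain of $\delta_t$, and $\|\delta_t\xi_t\|^2\le\liminf_dg_d(t)\le-\Phi'(t)$. ∎

### 7.3 Rotation

The reverse inequality uses the rotation of a Gaussian pair, familiar from the Maurey–Pisier argument [Pi].

**Lemma 9.** *Let $t>0$. If $\Phi'(t)$ exists and each $\xi_{i,t}$ lies in the domain of $\delta_t$, then $-\Phi'(t)\le\|\delta_t\xi_t\|^2$.*

*Proof.* Keep the notation of (11). Put
$$\theta=\arctan\sqrt{\varepsilon/t},\qquad G_\theta=\cos\theta\;G^N+\sin\theta\;G'^N,\qquad\widetilde Y=X^N+\sqrt t\,G_\theta.$$
Then $\widetilde Y$ has the same law as $Y$, while $Y^+=X^N+\sqrt{t+\varepsilon}\,G_\theta$. So
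$$\|f(\widetilde Y)-f(Y^+)\|_{\mathbb P}\le L\sqrt m\,(\sqrt{t+\varepsilon}-\sqrt t)\le c\,\varepsilon,\qquad c=\frac{L\sqrt m}{2\sqrt t}.$$
For any $m$-tuple $p$ of polynomials, (11) and the triangle inequality now give
$$\sqrt{I_N(t)-I_N(t+\varepsilon)}\le2\|f(Y)-p(Y)\|_{\mathbb P}+\|p(Y)-p(\widetilde Y)\|_{\mathbb P}+c\,\varepsilon.$$

Let $S'$ be standard semicircular and free from $(X,S)$, and put $S(\beta)=\cos\beta\;S+\sin\beta\;S'$. Letting $N\to\infty$, by Proposition 7 and (F4) we get
$$\sqrt{\Phi(t)-\Phi(t+\varepsilon)}\le2\|\xi_t-p(X_t)\|+\big\|p(X_t)-p(X+\sqrt t\,S(\theta))\big\|+c\,\varepsilon.\tag{13}$$

To bound the middle term, differentiate in $\beta$:
$$\frac d{d\beta}\,p(X+\sqrt t\,S(\beta))=\sqrt t\sum_j\partial_jp(X+\sqrt t\,S(\beta))\,\#\,\dot S_j(\beta),$$
where $(a\otimes b)\#z=azb$. The triple $(X,S(\beta),\dot S(\beta))$ has the law of $(X,S,S')$. For $a,b,a',b'\in W^*(X,S)$, freeness gives
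$$\langle aS'_jb,\,a'S'_kb'\rangle=\delta_{jk}\,\langle a\otimes b,\,a'\otimes b'\rangle.$$
So the derivative has constant norm $\sqrt t\,\|\partial p(X_t)\|$. The middle term of (13) is therefore at most
$$\theta\sqrt t\,\|\partial p(X_t)\|\le\sqrt\varepsilon\,\|\partial p(X_t)\|.$$

Now let $p(X_t)$ tend to $\xi_t$ in the graph norm of $\delta_t$. This gives
$$\sqrt{\Phi(t)-\Phi(t+\varepsilon)}\le\sqrt\varepsilon\,\|\delta_t\xi_t\|+c\,\varepsilon.$$
Divide by $\sqrt\varepsilon$ and let $\varepsilon\to0$. ∎

Lemmas 8 and 9 give $\Phi'(u)=-\sum_i\|\delta_u\xi_{i,u}\|^2$ for almost every $u$. This proves (d) and completes the proof of the theorem. ∎
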